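\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{{\rm e}}
\newcommand{\un}{{\mathbb I}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tO}{\widetilde O}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\def\cB{{\cal B}}\def\cC{{\cal C}}\def\cD{{\cal D}}\def\cE{{\cal E}}
\def\cF{{\cal F}}\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cJ{{\cal J}}
\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cU{{\cal U}}\def\cV{{\cal V}}

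\begin{document}

\title{Entropy Production Does Not Limit the Precision\\ of Quantum Reset Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study tri-partite Quantum Reset Models in which two qubits, reset at different temperatures, exchange quanta through a $d$-level system. The Hamiltonian is time independent, time reversal invariant and number conserving, so every transferred quantum produces the same amount of entropy. We prove that, however small this amount is, the Fano factor of the steady current can be of order $d^{-4}$ up to logarithms. Moreover, the variance of the number of transferred quanta stays bounded while nearly $d^4$ quanta are transferred. Hence no dimension independent thermodynamic uncertainty relation holds for these models, and an autonomous quantum clock can be arbitrarily precise at a bounded entropy cost per tick. Its precision can also grow like the fourth power of its dimension, whereas the second power is the limit for clocks with independent ticks. A lower bound on the time variance, valid for every Lindbladian, shows that the exponent four is optimal for clocks with white phase noise.
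\end{abstract}

\section{Introduction}

In the Markovian approximation \cite{L,GKS}, a small quantum system placed between two reservoirs at different temperatures relaxes to a steady state which carries a current and produces entropy \cite{S,LS}. Quantum Reset Models (QRMs) are among the simplest generators with this behaviour: each reservoir replaces, at random times, the state of one part of the system by a fixed state. They are a standard description of autonomous thermal machines. Haack and Joye constructed the steady states of tri-partite QRMs at weak coupling in \cite{HJ1}, and gave criteria for the strict positivity of their entropy production in \cite{HJ2}.

Strict positivity is a qualitative property. The quantitative question behind it is how much entropy must be produced to sustain a current of a given regularity. Let $N_t$ be the net number of quanta transferred up to time $t$, with mean $Jt$ and variance asymptotic to $Dt$, and let $\sigma$ be the entropy production. For classical Markov jump processes, the answer is the thermodynamic uncertainty relation \cite{BS1,GHPE}
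\begin{equation}\label{tur}
J/D\leq \tfrac12\,\sigma/J .
\end{equation}
If $N_t$ is read as the display of a clock, $\sigma/J$ is the entropy produced per tick. The \emph{precision} $J/D$, the inverse of the Fano factor, is the number of ticks after which the clock is off by one. Whether thermodynamics limits quantum clocks in a similar way was asked in \cite{Erker}.

Coherence can violate \eqref{tur}, see \cite{Pt,AS}, and so can classical inertia \cite{Pi}. For coherent transport of non-interacting fermions, the weaker bound $J/D\leq \sinh(\sigma/2J)$ holds \cite{BrS}. The strongest violation we know of in the Lindbladian setup is the ring clock of \cite{M1}. Numerical and asymptotic analysis gives it a precision of order $d^{4/3}$ in dimension $d$, for an entropy per tick of order $\ln d$. Regarding the dimension alone, classical clocks with independent ticks have precision at most $d$ \cite{AlS}. Quantum clocks with independent ticks come arbitrarily close to the exponent two \cite{W,DW} and cannot exceed it \cite{YR}. Correlations between ticks have been exploited for fermionic chains in \cite{M2}, but we are not aware of a clock whose precision grows faster than $d^2$. Two questions thus remain: must the entropy per tick diverge with the precision, and is $d^2$ the largest possible precision?

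\medskip

We answer both in the negative, within the tri-partite QRMs of \cite{HJ2} with a qubit at each end. For any two distinct reset temperatures, we construct a real, number conserving Hamiltonian on a middle system of dimension at most $d$ such that $\sigma/J$ is independent of $d$ and $J/D\geq d^4/(\ln d)^C$. The quanta do not come in bursts: the variance of $N_t$ is bounded, uniformly in $d$, until the diffusive term $Dt$ takes over. In the other direction, we prove that the time variance of every Lindbladian in dimension $d$ is at least of order $d^{-2}$. Our models attain this bound up to logarithms. It follows that the exponent four cannot be improved when the timing errors at short times average out like white noise. Without that proviso we do not prove optimality.

The mechanism is as follows. A particle moves at constant speed under the Hamiltonian, and the thermal bias pushes it back by one step for each transferred quantum, so that $N_t$ is locked to $t$. These steps make its momentum diffuse. Confining the momentum to $d$ values takes a friction of order $d^{-2}$, which the same steps can supply. The friction in turn makes the position diffuse, but only at a rate equal to its square.

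Several ingredients have precedents. The exponent four has the same origin as the Heisenberg limit for the coherence of a laser \cite{BSBW}, and our lower bound adapts the comparison of past and future phase estimates made there. Locking a biased counter to a periodic motion is the idea of \cite{BS2,Pi}, and finite dimensional approximations of uniform motion are studied in \cite{WSO}. The ladder of Section \ref{sec:weak} is a virtual qubit in the sense of \cite{BLPS}.

Section \ref{sec:setup} collects the facts we need on currents. Section \ref{sec:qrm} introduces the models and states the main theorem, and Section \ref{sec:lower} proves the lower bound. The construction occupies the rest of the paper. We analyse a classical queue in Section \ref{sec:queue}, quantize it in Section \ref{sec:clock}, and realize the result as a weakly coupled QRM in Section \ref{sec:weak}.

\section{Currents in the Lindbladian setup}\label{sec:setup}

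A \emph{counted Lindbladian} on a finite dimensional Hilbert space $\cK$ is a generator
\begin{equation}
\cG(\rho)=-i[H,\rho]+\sum_j\cD[L_j](\rho),\qquad \cD[L](\rho)=L\rho L^*-\tfrac12\{L^*L,\rho\},
\end{equation}
together with a weight $w_j\in\Z$ for each jump operator $L_j$. We suppose that $\cG$ has a unique steady state $\rho^+$. We start the associated jump process in $\rho^+$ and let $N_t$ be the sum of the weights of the jumps up to time $t$. Thus $\E\,\e^{\chi N_t}=\tr \e^{t\cG_\chi}(\rho^+)$, where $\cG_\chi$ is obtained from $\cG$ by multiplying $L_j\rho L_j^*$ by $\e^{\chi w_j}$.

Write $\|Y\|_+^2=\tr(\rho^+Y^*Y)$ and let $\cG^\dagger$ be the generator acting on observables. For $X=X^*$ we set
\begin{align}
\cJ(X)&=\sum_jw_jL_j^*L_j+\cG^\dagger(X),\qquad \cV(X)=\sum_j\|w_jL_j+[X,L_j]\|_+^2,\\
\cE(X)&=\sum_j\|[X,L_j]\|_+^2=-2\Re\tr\big(\rho^+X\cG^\dagger(X)\big).\label{dirichlet}
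\end{align}
The current $J=\E N_t/t$ equals $\tr(\rho^+\cJ(X))$ for every $X$. Since $\rho^+$ is unique, there is exactly one $X$ with $\cJ(X)=J\un$ and $\tr(\rho^+X)=0$. We call it the \emph{potential} of $\cG$.

\begin{lem}\label{lem:mart}
There are a Hilbert space containing the square integrable functions of the process $N$, and linear maps $Y\mapsto Y_t$ from $\cB(\cK)$ into it with $\|Y_t\|=\|Y\|_+$, such that for all $X=X^*$ and $s<t$,
\begin{align}
\Big\|N_t-N_s+X_t-X_s-\int_s^t\cJ(X)_u\,du\Big\|^2&=(t-s)\cV(X),\label{mart1}\\
\Big\|X_t-X_s-\int_s^t\cG^\dagger(X)_u\,du\Big\|^2&=(t-s)\cE(X).\label{mart2}
\end{align}
\end{lem}

\begin{proof}
This is the quantum It\^o formula of \cite{HP}. Let $U_t$ be the unitary dilation of $\cG$ on Fock space, with annihilation, creation and number processes $A_j,A_j^*,\Lambda_j$. Set $Y_t=U_t^*YU_t$ and $N_t=U_t^*\sum_jw_j\Lambda_j(t)U_t$. Then
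\[
d(N_t+X_t)=\cJ(X)_t\,dt+\sum_j(w_jL_j+[X,L_j])_t\,dA_j^*+\text{terms in $dA_j$ and $d\Lambda_j$}.
\]
Apply all operators to a purification of $\rho^+$ tensored with the vacuum. The terms in $dA_j$ and $d\Lambda_j$ vanish, and the It\^o isometry gives \eqref{mart1}. Setting the weights to zero gives \eqref{mart2}.
\end{proof}

If $X$ is the potential, \eqref{mart1} shows that $D=\lim_{t\to\infty}\Var(N_t)/t$ exists, and that
\begin{equation}\label{varbound}
D=\cV(X),\qquad \Var(N_t)\leq 8\|X\|_+^2+2Dt\quad\text{for all } t\geq0 .
\end{equation}
By perturbation theory, $J$ and $D$ are also the first two derivatives at $\chi=0$ of the eigenvalue of $\cG_\chi$ issued from $0$. The corresponding eigenvector of $\cG_\chi^\dagger$ is $\un+\chi X+O(\chi^2)$.

To describe the clock at finite times, we compare its average readings over two consecutive windows. The \emph{time variance} is
\begin{equation}\label{tvar}
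\Delta(T)=\Var(B_T-B_0),\qquad B_t=\frac1T\int_t^{t+T}N_s\,ds .
\end{equation}
Let $\nu_T$ be the measure with density $-1/T$ on $[0,T]$ and $1/T$ on $[T,2T]$. Since $N$ has stationary increments,
\begin{equation}\label{tvar2}
\Delta(T)=-\frac12\iint\Var(N_{|t-s|})\,d\nu_T(t)\,d\nu_T(s),\qquad \Delta(T)\leq\Var(N_T).
\end{equation}

\section{Tri-partite QRMs with two reset qubits}\label{sec:qrm}

Let $\cH=\cH_A\otimes\cH_C\otimes\cH_B$ with $\cH_A=\cH_B=\C^2$. For $\#\in\{A,B\}$, let $a_\#=|0\ket\bra1|$ and $n_\#=a_\#^*a_\#$ on $\cH_\#$. The generator is
\begin{align}
\cL&=-i[H,\cdot]+\cD_A+\cD_B,\label{qrm}\\
\cD_A(\rho)&=\gamma_A(\tau_A\otimes\tr_A(\rho)-\rho),\qquad \cD_B(\rho)=\gamma_B(\tr_B(\rho)\otimes\tau_B-\rho).\nonumber
\end{align}
We use three hypotheses.

\medskip
\noindent{\bf Diss}: $\gamma_A,\gamma_B>0$ and $\tau_\#={\rm diag}(t_\#,1-t_\#)$, with $0<t_A<t_B<1$.

\medskip
\noindent{\bf Cons}: $H$ commutes with $n_A+n_B$. It is a real matrix in the product of the qubit bases with an orthonormal basis of $\cH_C$.

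\medskip
\noindent{\bf Irr}: For each $\#\in\{A,B\}$, only scalars commute with both $H$ and $\cB(\cH_\#)$.

\medskip

By {\bf Cons}, the coupling conserves the bare energy of the two resonant qubits and is time reversal invariant. The thermal bias is measured by the affinity
\begin{equation}
\alpha=\ln\frac{(1-t_A)t_B}{t_A(1-t_B)}>0 .
\end{equation}
The jump operators of $\cD_A$ are multiples of the $|a\ket\bra a'|$, and we give them the weights $a-a'$. Those of $\cD_B$ get weight zero. Then $N_t$ is the net number of quanta delivered by the hot reservoir.

In \cite{HJ2}, $\cL$ is split into $\cL^A=-i\lambda[H,\cdot]+\cD_A$ and $\cL^B=-i(1-\lambda)[H,\cdot]+\cD_B$, with $\lambda\neq0,1$. Under {\bf Irr}, the generators $\cL$ and $\cL^\#$ have unique faithful steady states $\rho^+$ and $\rho^\#$. Indeed, the support of a steady state is invariant under $\cB(\cH_\#)$ and $H$. The entropy production is
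\[
\sigma(\rho^+)=\sum_\#\tr\big(\cL^\#(\rho^+)\ln\rho^\#\big).
\]
Here $\rho^\#$ is proportional to $\tau_\#\otimes\un\otimes\tau_\#$, so $\ln\rho^\#$ is an affine function of $n_A+n_B$. Since the quanta delivered by $A$ are absorbed by $B$ in the steady state, we obtain for every $\lambda$
\begin{equation}
\sigma(\rho^+)=\alpha J .
\end{equation}

\begin{thm}\label{thm:main}
Assume {\bf Diss}. There is a constant $C$, depending only on $\alpha$, with the following property. For every $d\geq C$ there exist a space $\cH_C$ with $\dim\cH_C\leq d$ and a Hamiltonian satisfying {\bf Cons} and {\bf Irr}, such that $J>0$ and
\begin{align}
\frac DJ&\leq\frac{(\ln d)^C}{d^4},\label{main1}\\
\Var(N_t)&\leq C+2Dt &&\text{for all } t\geq0,\label{main2}\\
\Delta(T)&\leq(\ln d)^C\Big(\frac1{JT}+\frac{JT}{d^4}\Big)&&\text{for all } T\geq 1/J.\label{main3}
\end{align}
\end{thm}

Choosing first $\alpha$ small, then $d$ large, and finally multiplying $\cL$ by a constant, we get the following.

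\begin{cor}\label{cor:notur}
For every $\epsilon>0$ there is a QRM satisfying {\bf Diss}, {\bf Cons} and {\bf Irr} with $J=1$, $D\leq\epsilon$ and $\sigma(\rho^+)\leq\epsilon$.
\end{cor}

\begin{rem}
The ratio $\sigma D/J^2$, which is at least $2$ by \eqref{tur} in the classical case, is here at most $\alpha(\ln d)^Cd^{-4}$. By Corollary \ref{cor:notur}, no finite function of $\sigma/J$ bounds the precision. In particular, the inequality of \cite{BrS} does not extend to interacting systems.
\end{rem}

\begin{rem}
A small Fano factor at fixed $\alpha$ could also be reached by releasing about $\ln d$ quanta at each tick of a clock such as that of \cite{M1}. This would only relabel the entropy cost, and \eqref{main2} excludes it. Call a tick the transfer of $\lceil10\sqrt C\,\rceil$ quanta. Each tick then produces an entropy independent of $d$, and the standard deviation of the display stays below a fifth of a tick during $d^{4-o(1)}$ ticks.
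\end{rem}

\begin{rem}
The models lie in the weak coupling regime of \cite{HJ1,HJ2}. The ratio $J/\gamma_\#$ is small, and we have not tried to optimize it.
\end{rem}

\section{A lower bound on the time variance}\label{sec:lower}

The next result needs no thermodynamic assumption.

\begin{thm}\label{thm:lower}
Consider a counted Lindbladian on $\cK$ with $J>0$. For every $T>0$ such that $\Var(N_T)\leq(JT)^2$,
\begin{equation}\label{lower}
\Delta(T)\geq(16\dim\cK)^{-2}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:opt}
The usual model of a clock with white phase noise $b$ and white frequency noise $\epsilon$ is the bound $\Delta(T)\leq b/(JT)+\epsilon JT$. Apply \eqref{lower} at $JT=\sqrt{b/\epsilon}$, assuming that the mean count exceeds its standard deviation at that time. This gives
\[
b\,\epsilon\geq2^{-18}(\dim\cK)^{-4}.
\]
Hence \eqref{main3} is optimal up to logarithms, among all Lindbladians. We do not know whether $D/J\geq c(\dim\cK)^{-4}$ holds with no condition on the short time noise.
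\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $u=N_T/(JT)$, so that $\E u=1$ and $\E(1-u)_+=\frac12\E|1-u|\leq\frac12$. As $N_t$ is an integer, the law of the pair $(B_t \bmod 1,\,N_{t+T}-N_t)$ does not depend on $t$. Moreover, $\dot B_t=(N_{t+T}-N_t)/T$. For a smooth $1$-periodic function $g$ we therefore have
\[
0=\E g(B_1)-\E g(B_0)=J\,\E\big(u\,g'(B_0)\big).
\]
Thus the signed measure $\E(u\,1_{\{B_0\in\,\cdot\,\}})$ on $\R/\Z$ is the Lebesgue measure.

Both $u$ and $B_0$ are determined by the jumps in $[0,T]$, while $B_T\bmod 1$ is determined by the jumps in $(T,2T]$. Given the former jumps, the system at time $T$ is in some state $\varrho$. The conditional law of $B_T\bmod1$ is then $\tr(\varrho\,\Pi(\cdot))$, for a fixed positive operator valued measure $\Pi$ on $\R/\Z$. Since $\varrho\leq\un$, the conditional probability that $|B_T-B_0-JT|\leq\epsilon$ is at most $h(B_0)$, where
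\[
h(x)=\min\big\{1,\ \tr\Pi([x+JT-\epsilon,\,x+JT+\epsilon])\big\},\qquad \int_{\R/\Z}h\leq2\epsilon\dim\cK .
\]
Consequently,
\[
\P(|B_T-B_0-JT|\leq\epsilon)\leq\E\big(u\,h(B_0)\big)+\E(1-u)_+\leq2\epsilon\dim\cK+\tfrac12 .
\]
For $\epsilon=1/(8\dim\cK)$ this gives $\Delta(T)\geq\epsilon^2/4$.
\end{proof}

\section{A classical queue}\label{sec:queue}

From now on, $K$ is a large integer, and
\[
\ell=\ln K,\qquad \mu=\alpha/4,\qquad \Gamma=(1+\mu)(1-\e^{-\mu})^{-2},\qquad M=\lceil20\ell/\mu\rceil .
\]
Constants $c,C>0$ depend only on $\alpha$ and on displayed indices. We write $\tO(y)$ for a quantity bounded by $C\ell^Cy$.

Let $\Omega=(\R/M\Z)\times\{\pm1\}$. Fix smooth functions $f,\varphi:\R/M\Z\to[0,1]$, whose profiles near the origin do not depend on $M$, such that
\[
f=0\text{ on }[0,1],\quad f=1\text{ outside }(-1,2),\qquad \varphi=1\text{ on }[-3,-1],\quad \varphi=0\text{ outside }(-4,0).
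\]
For $0<q\leq\e^{-\alpha/2}$, consider the Markov process $(x_t,s_t)$ on $\Omega$ with generator
\begin{align}
Gg(x,s)={}&s\,\partial_xg(x,s)+\varphi(x)^2\big[g(x,-s)-g(x,s)\big]\nonumber\\
&+\Gamma f(x)^2\big[g(x-1,s)-g(x,s)\big]+\Gamma qf(x+1)^2\big[g(x+1,s)-g(x,s)\big].
\end{align}
In this section, $N_t$ is the number of steps to the left minus the number of steps to the right. Its rate is $j(x)=\Gamma f(x)^2-\Gamma qf(x+1)^2$.

A particle with $s=+1$ drifts to the right, and the steps push it back towards a wall at the origin. The sector $s=-1$ is there for time reversal invariance, and is left quickly.

A $K$-dependent function $g$ on $\Omega$ is \emph{tame} if $\|\partial_x^rg\|_\infty\leq C_r\ell^{C_r}$ for all $r\geq0$.

\begin{lem}\label{lem:queue}
The process has a unique invariant law $\bra\cdot\ket$, and the following hold uniformly in $q$.

i) For every tame $u$ there is a tame $g$ with $Gg=u-\bra u\ket$ and $\bra g\ket=0$.

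ii) Let $J_0=\bra j\ket$, let $\xi$ solve $G\xi=J_0-j$ with $\bra\xi\ket=0$, and set
\begin{align*}
v(x,s)={}&\Gamma f(x)^2\big[1+\xi(x-1,s)-\xi(x,s)\big]^2+\Gamma qf(x+1)^2\big[-1+\xi(x+1,s)-\xi(x,s)\big]^2\\
&+\varphi(x)^2\big[\xi(x,-s)-\xi(x,s)\big]^2 .
\end{align*}
Then $J_0=1+O(K^{-9})$, $\bra v\ket=O(K^{-9})$ and $\bra\xi^2\ket\leq C$.
\end{lem}

\begin{proof}
Represent $x$ in $[0,M)$. Let $o=(2,+1)$, let $\tau$ be the first positive time at which the process is at $o$, and let $\tau'$ be the hitting time of the arc $I=[-2,2]$. For $2<x<M-2$,
\[
G\e^{\mu x}=\big[\mu-\Gamma(1-\e^{-\mu})(1-q\e^{\mu})\big]\e^{\mu x}\leq-\e^{\mu x}.
\]
So $\e^{t+\mu x_t}$, stopped at $\tau'$, is a supermartingale. Starting from $(x,s)$, we get for $y\leq M-4$
\begin{equation}\label{super}
\E\,\e^{\tau'}\leq\e^{\mu x},\qquad \P\big(x_t\geq y\text{ for some }t<\tau'\big)\leq\e^{-\mu(y-x)}.
\end{equation}
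From any point with $x\in I$, the process reaches $o$ within time $11$ with probability at least $c$. It suffices to make no step, and to reverse direction once if $s=-1$ and never if $s=+1$. Repeating this trial and using \eqref{super}, we get $\E\tau^r\leq C_rM^r$ from every starting point. The jump rates being bounded, also $\E N_\tau^4\leq CM^4$.

The returns to $o$ are regeneration times, and $\E_o\tau\geq c$. Hence the invariant law is unique, and
\begin{equation}\label{cycle}
\bra u\ket=\frac1{\E_o\tau}\,\E_o\int_0^\tau u(x_t,s_t)\,dt .
\end{equation}

The operator $G:C^1(\Omega)\to C(\Omega)$ is a compact perturbation of $s\partial_x$, so it is Fredholm of index zero. By Dynkin's formula,
\begin{equation}\label{dynkin}
g(z)-g(o)=-\E_z\int_0^\tau Gg(x_t,s_t)\,dt .
\end{equation}
Thus the kernel of $G$ consists of the constants, and its range of the functions of mean zero. The solution in i) satisfies $\|g\|_\infty\leq CM\|u\|_\infty$ by \eqref{dynkin}. The equation then bounds its derivatives one after the other. This proves i).

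Now start from $(x,+1)$ with $0<x<y\leq M-4$, and let $A_y$ be the event that $x_t\geq y$ for some $t\leq\tau$. Until this happens, the process stays in $(0,y)\times\{+1\}$, because $f=0$ on $[0,1]$. Whenever it is in $(0,2)$, it reaches $o$ before its next step with probability at least $c$. Otherwise, that step leaves it below $3$. Applying \eqref{super} to the first excursion and to a geometric number of excursions starting below $3$, we find
\[
\P(A_y)\leq C\e^{-\mu(y-x)},\qquad \E_o\tau^2\leq C+CM^2\,\P_o(A_{M-4})^{1/2}\leq C .
\]
Outside $A_{M-4}$ we have $x_t=x+t-N_t$, so that $N_\tau-\tau=x-2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lock}
\E\,(N_\tau-\tau-x+2)^2\leq CM^2\e^{-\mu(M-x)/2}.
\end{equation}
Take $x=2$ and recall that $\e^{-\mu M/2}\leq K^{-10}$. Then $J_0=\E_oN_\tau/\E_o\tau=1+O(K^{-9})$, the error coming only from $A_{M-4}$. The martingale $N_t+\xi(x_t,s_t)-J_0t$ has bracket $\int_0^tv$. So \eqref{cycle} and \eqref{lock} give
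\[
\bra v\ket=\E_o(N_\tau-J_0\tau)^2/\E_o\tau=O(K^{-9}).
\]

Finally, $\xi(z)-\xi(o)=\E_z(N_\tau-J_0\tau)$ by \eqref{dynkin}. This is bounded by $CM$ everywhere, and by $x+C$ on $(0,M/2)\times\{+1\}$, thanks to \eqref{lock}. By \eqref{cycle}, the complement of $(0,y)\times\{+1\}$ has invariant probability at most $C\,\E_o(\tau1_{A_y})\leq C\e^{-\mu y/2}$. Hence $\bra\xi^2\ket\leq\bra(\xi-\xi(o))^2\ket\leq C$.
\end{proof}

\section{The quantum clock}\label{sec:clock}

\subsection{Model}

A \emph{pair of weight $w$} consists of a jump operator $L$ of weight $w$ and of its reverse $\e^{-\alpha w/2}L^*$, of weight $-w$. This is local detailed balance for the affinity $\alpha$. The clock acts on $\cK=\cK_r\oplus\cK_m$, the sum of a running space and a maintenance space.

\medskip
\noindent\emph{Running space.} The space $\cK_r\subset L^2(\Omega)$ is spanned by the Fourier modes $\e^{2\pi ikx/M}$ with $|k|\leq K$, in both sectors $s=\pm1$. We view $k$ and $s$ as operators, and write $\hat g$ for the compression to $\cK_r$ of multiplication by $g$. Let $U$ be the compression of $\e^{2\pi ix/M}$, which raises $k$ by one. Let $S=\e^{2\pi ik/M}$ be the translation by one step to the left. For exponents $p,p'$ to be fixed later, put
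\[
\kappa=\ell^pK^{-2},\qquad \delta=\ell^{p'}\kappa^2,\qquad q=\e^{-\alpha}(1+\kappa),\qquad c_\pm(k)=\sqrt{(1\mp\kappa k)/2},
\]
and define
\begin{equation}
H=\frac{2\pi}Msk,\qquad L_+=\sqrt\Gamma\,SUc_+(k)\hat f,\qquad L_-=\sqrt\Gamma\,SU^*c_-(k)\hat f,\qquad F=\hat\varphi\,\Sigma ,
\end{equation}
where $\Sigma$ exchanges the two sectors. The generator $\cG_r$ has Hamiltonian $H$, the two pairs $L_\pm$ of weight one, and the self-adjoint jump $F$ of weight zero. Operators on $\cK_r$ are extended by zero to $\cK$.

\medskip
\noindent\emph{Maintenance space.} This part restarts the clock at rare times, and whenever its momentum is too large. Let $n$ be minimal with $2^n\geq\dim\cK_r$. The space $\cK_m$ has an orthonormal basis $|i\ket$, $1\leq i<2^{n+1}$. We denote by $P_m$ the projection onto it, and call the labels $i\geq 2^n$ its top level.

Let $\Theta$ be the antiunitary involution given by $(\Theta\psi)(x,s)=\overline{\psi(x,-s)}$ and $\Theta|i\ket=|i\ket$. We use three partial isometries into the top level:
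\begin{itemize}
\item $I_0$ maps a $\Theta$-invariant orthonormal basis of $\cK_r$ to distinct vectors $|i\ket$;
\item $I_1=\sum_{1\leq i<2^n}|2^n+i\ket\bra i|$;
\item $I_2$ is the projection onto the top level.
\end{itemize}
They satisfy $\sum_aI_a^*I_a=\un$. Let $Q$ be the projection onto $|k|>K/2$ in $\cK_r$, and let $\psi_0\in\cK_r$ be the positive normalized constant function. We obtain $\cG$ from $\cG_r$ by adding the seven pairs
\begin{equation}\label{maint}
\sqrt\delta\,I_a\ \ (a=0,1,2),\qquad I_0Q,\qquad \sum_{1\leq i<2^n}|i\ket\bra2i+b|\ \ (b=0,1),\qquad |\psi_0\ket\bra1| ,
\end{equation}
all of weight $m=\lceil200\ell/\alpha\rceil$. The last three operators erase the label digit by digit, at total rate one, and then prepare $\psi_0$. The reverses of \eqref{maint} contribute $O(K^{-200})$ to $\cG^\dagger$ in norm.

The map $\Theta$ exchanges $L_+$ and $L_-$, and commutes with all the other operators. Replacing $L_\pm$ by $(L_++L_-)/\sqrt2$ and $i(L_+-L_-)/\sqrt2$ does not change $\cG_\chi$. So the clock is given by real matrices in any $\Theta$-invariant orthonormal basis. Note that $\dim\cK\leq36K$.

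\begin{prop}\label{prop:clock}
For suitable $p,p'$ and all large $K$, the generator $\cG$ has a unique steady state. Its potential has norm $\|\cdot\|_+$ at most $C$, and
\[
J=1+o(1),\qquad D=\tO(K^{-4}),\qquad \Delta(T)=\tO(T^{-1}+TK^{-4})\quad\text{for } T\geq1/2 .
\]
\end{prop}

\subsection{Comparison with the queue}

A $K$-dependent operator $R$ on $\cK_r$ is \emph{regular} if its $2\times2$ blocks satisfy
\[
\|R_{kk'}\|\leq C_r\ell^{C_r}(1+|k-k'|)^{-r}\qquad\text{for all } r .
\]
Regular operators have norm $\tO(1)$. They form a $*$-algebra, stable under $[k,\cdot]$, which contains the bounded functions of $k$ and the operators $\hat g$ with $g$ tame.

A regular operator is a \emph{boundary operator} if, for each fixed $\epsilon>0$, its entries with $|k|\leq(1-\epsilon)K$ are $O(K^{-\infty})$. Boundary operators form a two-sided $*$-ideal, and we write $\equiv$ for equality modulo this ideal. For tame $g,h$ we have $\hat g\hat h\equiv\widehat{gh}$, since the difference only involves intermediate modes beyond $K$.

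The letter $R$ denotes a regular operator which may change from line to line. In this subsection its bounds do not depend on $p$ or $p'$, once $K$ is so large that $\kappa K\leq1/4$.

\begin{lem}\label{lem:calc}
For tame $g$,
\begin{equation}\label{calc1}
\sum_\pm L_\pm^*\hat gL_\pm\equiv\Gamma\big(f^2\,g(\cdot-1)\big)^{\wedge}+\kappa^2R,\qquad
\e^{-\alpha}\sum_\pm L_\pm\hat gL_\pm^*\equiv\Gamma q\big((f^2g)(\cdot+1)\big)^{\wedge}+\kappa^2R,
\end{equation}
and $\cG_r^\dagger(\hat g)\equiv\widehat{Gg}+\kappa^2R$. Moreover, the corrected momentum $y=k-\frac\kappa2\{k,\hat\xi\}$ satisfies
\begin{equation}\label{friction}
\cG_r^\dagger(y)\equiv-\kappa J_0\,y+\kappa R .
\end{equation}
\end{lem}

\begin{proof}
The functions $c_\pm$ are Lipschitz with constant $\kappa$. Hence
\begin{equation}\label{cc}
c_\pm(k)c_\pm(k')=\tfrac12\big(c_\pm(k)^2+c_\pm(k')^2\big)+O\big(\kappa^2(k-k')^2\big).
\end{equation}
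The entries of $\hat g$ depend only on $k-k'$, and $S^*\hat gS=\big(g(\cdot-1)\big)^\wedge$. So the two formulas \eqref{calc1} follow from \eqref{cc} together with, respectively,
\[
c_+(k)^2+c_-(k)^2=1,\qquad c_+(k-1)^2+c_-(k+1)^2=1+\kappa .
\]
Taking $g=1$ in \eqref{calc1} gives the anticommutator terms of $\cG_r^\dagger$. Furthermore, $i[H,\hat g]=\widehat{s\partial_xg}$, and $F$ gives the reversal term of $G$ modulo boundary operators. This proves the formula for $\cG_r^\dagger(\hat g)$.

Next, $\cD[L]^\dagger(k)=\Re(L^*[k,L])$ for any $L$, where $\Re$ denotes the self-adjoint part. Since $[k,U]=U$, the commutator $[k,L_\pm]$ equals $\pm L_\pm$ plus a term containing $[k,\hat f]$. The latter term does not contribute, because $\Re(\hat f[k,\hat f])\equiv0$. The same holds for $L_\pm^*$ and for $F$. Therefore
\[
\cG_r^\dagger(k)\equiv(L_+^*L_+-L_-^*L_-)-\e^{-\alpha}(L_+L_+^*-L_-L_-^*)\equiv-\tfrac\kappa2\{k,\hat\jmath\}+\kappa R .
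\]
In the last step we used \eqref{cc} and $c_+(k)^2-c_-(k)^2=c_+(k-1)^2-c_-(k+1)^2=-\kappa k$.

Finally, $k$ commutes with $H$ and has regular commutators with the jump operators. Thus
\[
\tfrac\kappa2\,\cG_r^\dagger(\{k,\hat\xi\})=\tfrac\kappa2\{k,\cG_r^\dagger(\hat\xi)\}+\kappa R\equiv\tfrac\kappa2\{k,J_0-\hat\jmath\}+\kappa R .
\]
Subtracting, and using that $y-k$ is regular, we obtain \eqref{friction}.
\end{proof}

\subsection{Steady state}

\begin{lem}\label{lem:mix}
For large $K$, the steady state $\rho^+$ of $\cG$ is unique. For every $Y=Y^*$,
\[
\|\e^{t\cG^\dagger}(Y)-\tr(\rho^+Y)\|\leq2\cdot2^{-\lfloor\delta t\rfloor}\|Y\| .
\]
\end{lem}

\begin{proof}
Remove the reverses of \eqref{maint}, and write what remains as $\cG_1=\cG_0+\delta(\Phi-{\rm id})$, with $\Phi(\rho)=\sum_aI_a\rho I_a^*$. By Duhamel's formula,
\[
\e^{t\cG_1}=\e^{-\delta t}\e^{t\cG_0}+\delta\int_0^t\e^{-\delta u}\,\e^{u\cG_0}\,\Phi\,\e^{(t-u)\cG_1}\,du .
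\]
Under $\cG_0$, every state of the top level is turned into $\psi_0$ after a time $\mathsf T$ which is a sum of $n+1$ standard exponential variables. The law of $\mathsf T$ does not depend on the state. So $\|\e^{u\cG_0}\Phi(\zeta)\|_1\leq\P(\mathsf T>u)\|\zeta\|_1$ for $\zeta$ self-adjoint and traceless. Restoring the reverses, we get
\[
\|\e^{\cG/\delta}(\zeta)\|_1\leq\big(\e^{-1}+\delta(n+1)+O(K^{-196})\big)\|\zeta\|_1\leq\tfrac12\|\zeta\|_1 .
\]
Both statements follow by iteration and duality.
\end{proof}

\begin{lem}\label{lem:loc}
If $p$ is large enough, then for any $p'$ and all large $K$,
\[
\tr\big(\rho^+1_{\{|k|>K/4\}}\big)\leq CK^{-23},\qquad \tr(\rho^+P_m)=\tO(\delta).
\]
\end{lem}

\begin{proof}
Let $\theta=\pm100\ell/K$. By concavity of the logarithm, $\e^{|\theta|r}\leq(1+r)^{200}$ for $0\leq r\leq2K$. So conjugation by $\e^{tk}$ preserves regularity, uniformly in $|t|\leq|\theta|$. Since $y-k$ is regular, the Dyson series gives
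\begin{equation}\label{dyson}
\|\e^{-tk}\e^{ty}-\un\|=\tO(1/K)\qquad\text{on $\cK_r$, for } |t|\leq|\theta| .
\end{equation}
In particular, conjugation by $\e^{ty}$ maps regular operators to operators of norm $\tO(1)$.

The function $t\mapsto\e^{-ty/2}\cG_r^\dagger(\e^{ty})\e^{-ty/2}$ vanishes at $0$, with derivative $\cG_r^\dagger(y)$. Its second derivative is a sum of products of conjugates of regular operators. These are the jump operators, their first two commutators with $y$, and $[y,[y,H]]$. By Taylor's formula and \eqref{friction},
\[
\e^{-\theta y/2}\cG_r^\dagger(\e^{\theta y})\e^{-\theta y/2}=-\kappa J_0\theta y+\theta R'+\tO(K^{-2}),
\]
where $R'$ is a self-adjoint boundary operator. Since $R'=QR'Q+O(K^{-\infty})$, we have $\theta R'\leq Q+O(K^{-\infty})$. This term is compensated by the jump $I_0Q$, whose contribution to $\cG^\dagger(\e^{\theta y})$ is
\[
-\tfrac12\{Q,\e^{\theta y}\}=-\e^{\theta y/2}\big(Q+\tO(K^{-2})\big)\e^{\theta y/2}.
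\]
The two errors $\tO(K^{-2})$ do not depend on $p$. We fix $p$ so that their sum is at most $\kappa$.

The jumps $\sqrt\delta I_a$ contribute $-\delta\e^{\theta y}\leq0$, and the erasures contribute nothing. The jump $|\psi_0\ket\bra1|$ contributes at most $2$, by \eqref{dyson}. The reverses contribute $o(1)$, since $\|\e^{\theta y}\|\leq2K^{100}$. Altogether,
\[
\cG^\dagger(\e^{\theta y})\leq\kappa(1-J_0\theta y)\e^{\theta y}+C\leq C'-\kappa\e^{\theta y}.
\]
Stationarity yields $\tr(\rho^+\e^{\theta y})\leq CK^2$. By \eqref{dyson}, $\e^{\theta k}\leq2\e^{\theta y}$. The first estimate follows from Markov's inequality.

For the second, let $Z$ vanish on $\cK_r$ and let $Z|i\ket=(1+\lfloor\log_2i\rfloor)|i\ket$. Then
\[
\cG^\dagger(Z)\leq-P_m+(n+1)(\delta+Q)+O(K^{-199}),
\]
and we use stationarity again.
\end{proof}

Lemma \ref{lem:loc} shows that $\|Y\|_+=\tO(K^{-11})$ whenever $Y$ is a boundary operator, or is of the form $QR$ or $RQ$. Together with Lemma \ref{lem:calc}, this gives for tame $g$
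\begin{equation}\label{approx}
\big\|\cG^\dagger(\hat g)-\widehat{Gg}\big\|_+=\tO(\sqrt\delta),\qquad \tr\Big(\rho^+\big(\cG^\dagger(\hat g)-\widehat{Gg}\big)\Big)=\tO(\delta).
\end{equation}
In the first estimate, the largest error comes from the jump $|\psi_0\ket\bra1|$. By Lemma \ref{lem:queue} i) and stationarity, the second estimate implies
\begin{equation}\label{mean}
\tr(\rho^+\hat u)=\bra u\ket+\tO(\delta)\qquad\text{for tame } u .
\end{equation}

\subsection{Current fluctuations}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
We construct an approximate potential and then correct it. Let $\eta$ be a tame solution of $G\eta=\xi$. With $Z$ as in the proof of Lemma \ref{lem:loc}, set
\[
X=X_r+\bra\psi_0|X_r\psi_0\ket P_m+(m-J_0)Z,\qquad X_r=\hat\xi+\delta\hat\eta .
\]
Then $\|X\|=\tO(1)$, and $X$ equals a constant $x_*$ on the top level. The contributions to $\cJ(X)$ are as follows:
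\begin{itemize}
\item $\cG_r$ gives $J_0+\delta\hat\xi+\kappa^2R$ on $\cK_r$, up to a boundary operator, by Lemma \ref{lem:calc};
\item the last three operators in \eqref{maint} give exactly $J_0P_m$;
\item the operators $\sqrt\delta I_a$ give $\delta(m+x_*-X)$;
\item $I_0Q$ gives $(m+x_*)Q-\frac12\{Q,X_r\}$, and the reverses give $O(K^{-199})$.
\end{itemize}
The terms $\pm\delta\hat\xi$ cancel, and $\|\delta XP_m\|_+=\tO(\delta^{3/2})$ by Lemma \ref{lem:loc}. Hence $J=J_0+\tO(\delta)$. The error $E=\cJ(X)-J$ has mean zero and satisfies, for large $K$,
\begin{equation}\label{error}
\|E\|=\tO(1),\qquad \|E\|_+\leq\ell^{p_1}\kappa^2 ,
\end{equation}
where $p_1$ does not depend on $p'$. We fix $p'=p_1+1$, so that $\|E\|_+\leq\delta/\ell$ and $\delta=\tO(K^{-4})$.

Let $X'=\int_0^\infty\e^{t\cG^\dagger}(E)\,dt$. Then $\cG^\dagger(X')=-E$, so $\cJ(X+X')=J$. The semigroup contracts $\|\cdot\|_+$, by the Kadison--Schwarz inequality. Using this for $t\leq10\ell/\delta$, and Lemma \ref{lem:mix} for larger $t$, we get $\|X'\|_+\leq11$. By \eqref{dirichlet},
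\begin{equation}\label{corr}
\cE(X')\leq2\|X'\|_+\|E\|_+\leq C\delta .
\end{equation}
By \eqref{mean} and Lemmas \ref{lem:queue} and \ref{lem:loc}, $\|X\|_+^2=\bra\xi^2\ket+o(1)\leq C$. The potential is $X+X'$ minus its mean, so its norm is at most $C$.

To estimate $\cV(X)$, we use the identity
\[
|wL+[X,L]|^2=L^*(w+X)^2L-L^*(w+X)LX-XL^*(w+X)L+XL^*LX,
\]
where $|Y|^2=Y^*Y$. By \eqref{calc1}, the sum of these operators over the jumps of $\cG_r$ is $\equiv\hat v+\delta R$. Its expectation is $\bra v\ket+\tO(\delta)=\tO(\delta)$, by \eqref{mean} and Lemma \ref{lem:queue}. The pairs \eqref{maint} contribute $\tO(\delta)$ by Lemma \ref{lem:loc}. Therefore $\cV(X)=\tO(\delta)$, and
\[
D=\cV(X+X')\leq2\cV(X)+2\cE(X')=\tO(K^{-4}).
\]

It remains to bound $\Delta(T)$. By \eqref{mart2} applied to $X'$, and by \eqref{corr},
\[
\Big\|\int_0^tE_u\,du\Big\|\leq\min\big\{\delta t,\ C+C\sqrt{\delta t}\,\big\}\leq C'\sqrt{\delta t}.
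\]
Inserting this in \eqref{mart1} gives $\|N_t-Jt+X_t-X_0\|=\tO(\sqrt{\delta t})$. By \eqref{approx} and Lemma \ref{lem:loc}, $\|X-\cG^\dagger(\hat\eta)\|_+=\tO(\sqrt\delta)$. Also $\cE(\hat\eta)=\tO(1)$. So \eqref{mart2} applied to $\hat\eta$ yields, for $T\geq1/2$,
\[
\Big\|\frac1T\int_s^{s+T}X_t\,dt\Big\|=\tO\big(T^{-1/2}+\sqrt\delta\big).
\]
Since $\Delta(T)^{1/2}=\|\int(N_t-Jt)\,d\nu_T(t)\|$ and $\nu_T$ has total mass zero, we conclude that $\Delta(T)=\tO(T^{-1}+\delta T)$.
\end{proof}

\section{Realization at weak coupling}\label{sec:weak}

We obtain the clock as a limit of models \eqref{qrm} by three successive eliminations of a fast subsystem. All three use the following form of degenerate perturbation theory.

Let $\cF$ be a Lindbladian on a finite dimensional space $\cK_0$, with a unique and faithful steady state $\pi$. Its non-zero eigenvalues then have negative real part. Extend $\cF$ to $\cK_0\otimes\cK$, and let $P=\pi\otimes\tr_{\cK_0}(\cdot)$. Given a self-adjoint operator $\mathsf n$ on $\cK_0$, put $\cU_\chi(\rho)=\e^{-\chi\mathsf n/2}\rho\,\e^{-\chi\mathsf n/2}$.

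\begin{lem}\label{lem:elim}
Let $\cG$ be a counted Lindbladian on $\cK$ with a unique steady state and potential $X$. Let $\cG^\Lambda$ be counted Lindbladians on $\cK_0\otimes\cK$ such that
\[
\cU_\chi\cG^\Lambda_\chi\,\cU_\chi^{-1}=\Lambda^2\cF+\Lambda\cC_\chi+\cB_\chi,\qquad P\cC_\chi P=0,
\]
with $\cB_\chi,\cC_\chi$ analytic in $\chi$. Suppose that $P\cB_\chi P-P\cC_\chi\cF^{-1}\cC_\chi P$ acts as $\cG_\chi$ on the range of $P$.

Then $\cG^\Lambda$ has a unique steady state for large $\Lambda$. As $\Lambda\to\infty$, its quantities $J$, $D$ and $\Delta(T)$ converge to those of $\cG$, the last one locally uniformly in $T>0$. Its potential satisfies
\[
\limsup\|X^\Lambda\|_+\leq\|X\|_++\Var_\pi(\mathsf n)^{1/2}.
\]
\end{lem}

\begin{proof}
Apply the reduction process of \cite[Chapter II, \S2.3]{K} to $\Lambda^2\cF+\Lambda\cC_\chi+\cB_\chi$. Its spectrum splits into a bounded part and a part whose real part tends to $-\infty$. The spectral projection on the bounded part tends to $P$, and the corresponding restriction tends to $\cG_\chi$. These limits are uniform for small complex $\chi$, so they may be differentiated in $\chi$.

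Since $0$ is a simple eigenvalue of $\cG$, it is a simple eigenvalue of $\cG^\Lambda$ for large $\Lambda$, and the steady state tends to $\pi\otimes\rho^+$. By the characterization following \eqref{varbound}, $J$ and $D$ converge, and $X^\Lambda\to X-\mathsf n+\tr(\pi\mathsf n)$.

For $t>0$, the generating function of $N_t$ tends to that of $\cG$ multiplied by $\tr(\pi\e^{\chi\mathsf n})\tr(\pi\e^{-\chi\mathsf n})$. So $\Var(N_t)$ tends to its value for $\cG$ plus a constant. The constant does not contribute to the integral in \eqref{tvar2}. We conclude by dominated convergence, using \eqref{varbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start from the clock of Proposition \ref{prop:clock}, written with real matrices, at fixed $K$. In each step we take $\Lambda$ large, and fix it before passing to the next step. All operators remain real. Operators which are not mentioned are tensored with the identity.

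\medskip
\noindent\emph{Step 1: reduction to weight one.} Let $\cK_0=\C^m$, with basis $|0\ket,\dots,|m-1\ket$, and let $\mathsf n|r\ket=r|r\ket$. Add the pair $\Lambda\sum_{r=0}^{m-2}|r+1\ket\bra r|$ of weight one, which defines $\Lambda^2\cF$. This pair generates $\cB(\cK_0)$. So $\cF$ has the unique steady state $\pi={\rm diag}(\pi_r)$ with $\pi_r\propto\e^{\alpha r}$, and $\Var_\pi(\mathsf n)\leq C$.

Replace each pair $L$ of weight $m$ by the pair $\pi_{m-1}^{-1/2}|0\ket\bra m-1|\otimes L$ of weight one. Conjugation by $\cU_\chi$ subtracts from the weight of a jump the change it makes in $\mathsf n$. It therefore gives weight zero to the fast pair, and weight $m$ to the replaced pairs. Since $\e^{-\alpha}\pi_0/\pi_{m-1}=\e^{-\alpha m}$, Lemma \ref{lem:elim} applies with $\cC_\chi=0$. The new model has ten pairs $V_1,\dots,V_{10}$, all of weight one.

\medskip
\noindent\emph{Step 2: reduction to a single pair.} Let $\cK_0=\C^{10}$ and $\mathsf n=0$. Let $\cF$ have the adjacency matrix of a path as Hamiltonian, and ${\rm diag}(1,\dots,10)$ as jump operator of weight zero. These matrices generate $\cB(\cK_0)$, so the unique steady state is $\un/10$. Add $\Lambda^2\cF$, and replace the ten pairs by the single pair
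\[
V=\sqrt{10}\sum_r|r\ket\bra r|\otimes V_r .
\]
Lemma \ref{lem:elim} applies again with $\cC_\chi=0$. We now have a model on a space $\cH_C$ with $\dim\cH_C\leq360mK$. It consists of a Hamiltonian $H_C$, the pair $V$ of weight one, and two self-adjoint jumps $W_A,W_B$ of weight zero.

\medskip
\noindent\emph{Step 3: the two qubits.} Let $\cK_0=\cH_A\otimes\cH_B$, $\cF=\cD_A+\cD_B$, $\pi=\tau_A\otimes\tau_B$ and $\mathsf n=n_A$. In \eqref{qrm} we take $H=\Lambda^{-1}H_I+\Lambda^{-2}H_C$, with
\[
H_I=\omega\,(a_Aa_B^*V+a_A^*a_BV^*)+\sum_\#\omega_\#\,(n_\#-1+t_\#)W_\#,
\]
\[
\omega^{-2}=\frac{2(1-t_A)t_B}{\gamma_A+\gamma_B},\qquad \omega_\#^{-2}=\frac{2t_\#(1-t_\#)}{\gamma_\#}.
\]
This Hamiltonian satisfies {\bf Cons}. We set $\cG^\Lambda=\Lambda^2\cL$. The change of time unit does not affect \eqref{main1}--\eqref{main3}.

Write $H_I=\sum_rb_r\otimes Y_r$, where $b_r$ runs over $a_Aa_B^*$, $a_A^*a_B$ and the two operators $n_\#-1+t_\#$. The $b_r$ have mean zero in $\pi$, and $\tr(\pi b_r^*b_{r'})=0$ for $r\neq r'$. They are eigenvectors of $\cF^\dagger$, with eigenvalues $-\gamma_r$. Here $\gamma_r=\gamma_A+\gamma_B$ for the first two, and $\gamma_r=\gamma_\#$ for the others. Hence $\cC_0=-i[H_I,\cdot]$ satisfies $P\cC_0P=0$ and
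\[
-P\cC_0\cF^{-1}\cC_0P=\int_0^\infty P\cC_0\,\e^{t\cF}\cC_0P\,dt=\sum_r\frac{2\tr(\pi b_r^*b_r)}{\gamma_r}\,\cD[Y_r]\,P .
\]
By the choice of $\omega$ and $\omega_\#$, the sum equals $\cD[V]+\e^{-\alpha}\cD[V^*]+\cD[W_A]+\cD[W_B]$.

Conjugation by $\cU_\chi$ removes $\chi$ from $\cD_A$. In the commutator, it multiplies $V$ acting from the left and $V^*$ acting from the right by $\e^{\chi/2}$, and the two opposite terms by $\e^{-\chi/2}$. The same computation then multiplies $V\rho V^*$ by $\e^\chi$ and $V^*\rho V$ by $\e^{-\chi}$, and changes nothing else. So Lemma \ref{lem:elim} applies a third time.

\medskip
\noindent\emph{Step 4: irreducibility.} Let $W_1,W_2$ be real symmetric matrices which generate $\cB(\cH_C)$. The operator
\[
H'=a_Aa_B^*+a_A^*a_B+(n_A+n_B)W_1+W_2
\]
satisfies {\bf Cons} and {\bf Irr}, as one sees from its matrix elements with respect to either qubit. Now {\bf Irr} says that two linear maps, affine in $H$, have maximal rank, and it is unchanged when $H$ is multiplied by a non-zero number. It therefore holds for $H+\epsilon H'$ for all but finitely many $\epsilon$. Since the steady state of $\cL$ is unique, $J$, $D$, the norm of the potential and $\Delta(T)$ are continuous at $\epsilon=0$, the last one locally uniformly in $T$. We choose such an $\epsilon$ small.

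\medskip

For the resulting QRM, Proposition \ref{prop:clock} gives $J>0$, $D/J=\tO(K^{-4})$, and a potential of norm at most $C$. So \eqref{main2} follows from \eqref{varbound}. We also have
\[
\Delta(T)=\tO\big((JT)^{-1}+JT\,K^{-4}\big)
\]
for $1\leq JT\leq K^4$, by local uniform convergence. For $JT\geq K^4$, the same bound follows from $\Delta(T)\leq\Var(N_T)$ and \eqref{main2}. Finally, let $K$ be the largest integer with $360mK\leq d$. Then $K\geq c\,d/\ln d$, which gives \eqref{main1} and \eqref{main3}.
\end{proof}

\end{document}
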